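\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}

\title{Global $L^\infty$-bounds and blow-up for a diffusive epidemic-type system: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-component reaction-diffusion system with control of mass whose reaction terms are built from $u^qv^p$ and $u^sv^r$. We prove that in dimension $n$ the solutions are uniformly bounded, and the system is dissipative, unless
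$$p+q=r+s>\max\{2,1+2/n\}\quad\text{and}\quad s>q.$$
For every exceptional choice of exponents with $q,r>0$, we find coefficients for which a solution blows up in finite time, in any smooth bounded domain with no-flux boundary conditions. This determines the exact range of exponents in the boundedness theorem of Peng and Wu whenever the system preserves nonnegativity. We also show that the system with reaction terms $\pm(u^3v^2-u^2v^3)$ has blow-up solutions in all large dimensions, for suitable diffusion rates.
\end{abstract}

\section{Introduction}

Nonlinear incidence functions $\beta S^qI^p$ are widely used to model the transmission of infectious diseases. To analyze a diffusive SIS model with this incidence, Peng and Wu \cite{PW} derived $L^\infty$-bounds for the more general system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_tu-d_u\Delta u=f:=-\beta u^qv^p+\gamma u^sv^r,&x\in\Omega,\ t>0,\\[2pt]
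\partial_tv-d_v\Delta v=g:=\beta u^qv^p-(\gamma+\mu)u^sv^r,&x\in\Omega,\ t>0,\\[2pt]
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\[2pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $d_u,d_v>0$, the constants $\beta,\gamma,\mu,p,q,r,s$ are nonnegative, and $u_0,v_0\in C(\bar\Omega)$ are nonnegative. The epidemic model is the case $s=0$, $r=1$. Since $f+g\le0$, we have
\begin{equation}\label{mass}
\int_\Omega(u+v)\,dx\le N:=\int_\Omega(u_0+v_0)\,dx .
\end{equation}
The question is whether this $L^1$-bound leads to an $L^\infty$-bound.

The answer is known to be positive in three kinds of situations. In the first, one component can be estimated on its own, and the other is then controlled by duality, as in Hollis, Martin and Pierre \cite{HMP}. Kouachi \cite{K11}, Pierre \cite{P} and Peng and Wu \cite{PW} treated \eqref{sys} under algebraic conditions on $p,q,r,s$, mostly of this type. In the second, the growth is low. Quadratic systems have global solutions in every dimension \cite{Ka,CGV,So,FMT}, and these are uniformly bounded \cite{FMT2}. Cubic systems are covered when $n=1$ \cite{STY}, and one-sided growth conditions are studied in \cite{MT,YK}. In the third, the diffusion rates are close to each other \cite{CMT}. These results leave open most exponents with $p>r$ and $s>q$. The standard example is
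\begin{equation}\label{ex}
\partial_tu-d_u\Delta u=u^3v^2-u^2v^3,\qquad \partial_tv-d_v\Delta v=u^2v^3-u^3v^2 ;
\end{equation}
see the discussion of open problems in \cite{P}.

On the other hand, Pierre and Schmitt \cite{PS97,PS23} showed that control of mass does not in general prevent blow-up. In high dimensions their examples have growth arbitrarily close to quadratic. Their nonlinearities are designed to fit explicit singular functions and are not of the form \eqref{sys}; see \cite{AKT} for a recent account.

In this paper, we determine for each $n$ the exponents for which all solutions of \eqref{sys} are bounded, whatever the coefficients. Two arguments are new. When the monomials have different degrees, we show that a large value of one component forces the other to be small a short time later, and that this delay costs only a logarithmic factor. When the degrees agree and the reaction is bistable, we construct a self-similar solution in which a ball occupied by the slower species shrinks to a point.

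Section 2 contains the main results. Section 3 establishes the $L^\infty$-bounds. In Section 4 we construct the self-similar profiles, and in Section 5 we use them to obtain blow-up in bounded domains. Section 6 discusses extensions and remaining questions. The appendix collects facts on Kummer functions.

\section{Preliminaries and main results}

A solution always means a nonnegative classical solution, continuous up to $t=0$, on a time interval $[0,T)$ with $T\le\infty$. We write $\|\cdot\|_\infty$ for the supremum norm. When $\beta,\gamma>0$, the reaction terms are quasi-positive exactly when $q,r>0$. In that case a local solution exists for all admissible data and can be continued as long as it is bounded.

\subsection{Global $L^\infty$-bounds}
We first recall the result that we improve.

\begin{Proposition}[{\cite[Theorems 2.1, 2.2]{PW}}]\label{old}
Let $\beta,\gamma>0$. Assume that one of the following holds, either as stated or after exchanging $(q,p)$ with $(r,s)$:
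\begin{itemize}
\item[\rm(a)] $p>r$ and $sp-rq\le p-r$;
\item[\rm(b)] $p=r$ and $s<q$;
\item[\rm(c)] $p<1$, $s<q$ and $sp-rq\ge s-q$.
\end{itemize}
Then every solution of \eqref{sys} is uniformly bounded. The system is dissipative in cases {\rm(a)} and {\rm(c)}, and in case {\rm(b)} if $p=r=1$.
\end{Proposition}

Set $m_n=\max\{2,1+2/n\}$, so that $m_1=3$ and $m_n=2$ for $n\ge2$. Define
$$\mathcal E_n=\{(p,q,r,s):\ p+q=r+s>m_n,\ \ s>q\}.$$

\begin{Theorem}\label{thA}
Suppose that $(p,q,r,s)\notin\mathcal E_n$. For every solution of \eqref{sys} there is $M_\infty$, depending on the initial data but not on $T$, such that
\begin{equation}\label{bd}
\|u(t)\|_\infty,\ \|v(t)\|_\infty\le M_\infty,\qquad 0\le t<T .
\end{equation}
Moreover, there is $N_\infty$, depending on the initial data only through $N$, such that every global solution satisfies
\begin{equation}\label{diss}
\limsup_{t\to\infty}\|u(t)\|_\infty,\ \ \limsup_{t\to\infty}\|v(t)\|_\infty\le N_\infty .
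\end{equation}
\end{Theorem}

\begin{Remark}
On $\mathcal E_n$ we have $sp-rq=(p-r)(p+q)>p-r=s-q>0$, so Theorem \ref{thA} contains Proposition \ref{old}. It also removes the restriction $p=r=1$ in (b). A simple new case is $f=-g=u^2v-uv^3$ in any dimension.
\end{Remark}

\subsection{Finite-time blow-up}

\begin{Theorem}\label{thB}
Let $\mu=0$, $q,r>0$, $s>q$ and $m:=p+q=r+s>2$. Put $\alpha=1/(m-1)$.
\begin{itemize}
\item[\rm(i)] Let $n\ge1$ and $m>m_n$. Take $d_u=\gamma=1$. For every sufficiently large $d_v$ there is $\beta>0$ for which {\rm(B)} below holds.
\item[\rm(ii)] Let $\beta,\gamma>0$ be arbitrary. For every sufficiently large $n$ there are $d_u,d_v>0$ for which {\rm(B)} holds.
\end{itemize}
\begin{itemize}
\item[\rm(B)] There are radial functions $U,V\ge0$ on $\R^n$, with $U(0)+V(0)>0$, having the following property. For every smooth bounded domain $\Omega\subset\R^n$, every $x_0\in\Omega$ and every sufficiently small $T>0$, some solution of \eqref{sys} on $[0,T)$ satisfies
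$$(T-t)^\alpha(u,v)\big(x_0+y\sqrt{T-t},\,t\big)\to(U,V)(y)\quad\text{as }t\to T,$$
locally uniformly in $y$. In particular, this solution blows up at time $T$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor}
Let $q,r>0$, $p,s\ge0$, and let $\Omega\subset\R^n$ be a smooth bounded domain. The solutions of \eqref{sys} exist globally for all coefficients and all initial data if and only if $(p,q,r,s)\notin\mathcal E_n$. In that case \eqref{bd} and \eqref{diss} hold.
\end{Corollary}

\begin{Remark}
(i) Part (ii) of Theorem \ref{thB} applies to \eqref{ex}. Part (i) shows that the growth exponents $2$ in \cite{FMT} and $3$ in \cite{STY} cannot be replaced, in any fixed dimension, by larger ones independent of the diffusion rates.

(ii) The preprint \cite{K23} asserts global existence for \eqref{sys} with $\mu=0$ without restriction on the degrees. Its argument requires the reaction term to have a single sign throughout $\Omega$ near the maximal time. Our solutions do not have this property, and Theorem \ref{thB} disproves the assertion.
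\end{Remark}

\section{Proof of Theorem \ref{thA}}

Let $P_t=e^{t\Delta}$ be the Neumann heat semigroup, with kernel $p_t$. For $t$ in a bounded interval we have the standard estimates \cite{Lu,GS}
\begin{equation}\label{heat}
\|\Delta P_t\phi\|_\infty\le \frac Ct\|\phi\|_\infty,\qquad
ct^{-n/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
Let $M(t)$ be the largest of $2$ and the suprema of $u$ and $v$ over $\bar\Omega\times[(t-2)_+,t]$. It suffices to prove
\begin{equation}\label{crit}
\|u(t)\|_\infty,\ \|v(t)\|_\infty\le\tfrac12M(t)+C_1,
\end{equation}
where $C_1$ depends on the initial data for $t\le4$ and only on $N$ for $t\ge4$. Indeed, taking suprema in \eqref{crit} gives \eqref{bd}, and taking upper limits then gives \eqref{diss}.

\subsection{The case of unequal degrees}
In this subsection we use only that $f,g$ have polynomial growth in $(u,v)$ and that
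\begin{equation}\label{dom}
f+g\le0,\qquad f\le C_0(1+u+v)^\theta-c_0u^qv^p,\qquad g\ge-C_0(1+u+v)^\theta,
\end{equation}
where $c_0>0$ and $1\le\theta<p+q$. We begin with a logarithmic substitute for the duality estimate.

\begin{Lemma}\label{log}
Let $d,d'>0$, $0<t_1-t_0\le2$, $K\ge1$ and $\Lambda\ge2$. Suppose that $\partial_t\xi-d'\Delta\xi=F$ on $\Omega\times(t_0,t_1)$, with $\partial_\nu\xi=0$, $|\xi|\le K$ and $|F|\le\Lambda$. Then
$$\Big\|\int_{t_0}^{t_1}P_{d(t_1-\sigma)}F(\sigma)\,d\sigma\Big\|_\infty\le CK\log\Lambda .$$
\end{Lemma}
\begin{proof}
The times $\sigma>t_1-1/\Lambda$ contribute at most $1$. For the remaining times we write
$$P_{d(t_1-\sigma)}F=\partial_\sigma\big[P_{d(t_1-\sigma)}\xi\big]+(d-d')\Delta P_{d(t_1-\sigma)}\xi$$
and use \eqref{heat}.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{key}
Assume \eqref{dom}. There are $\delta\in(0,1)$ and $M_0$ with the following property. If $M\ge M_0$, $t_1-t_0\le2$ and $u,v\le M$ on $\bar\Omega\times[t_0,t_1]$, then
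\begin{equation}\label{keyest}
u(t)\le P_{d_u(t-t_0)}u(t_0)+M^{1-\delta},\qquad t_0\le t\le t_1 .
\end{equation}
\end{Lemma}
\begin{proof}
Take $t_0=0$. Fix $\delta>0$ with $\theta+3\delta<(1-2\delta)(p+q)$, and set
$$\ell=\log M,\quad K=M^{1-2\delta},\quad h=M^{1-\theta-3\delta},\quad H=\ell^2h,\quad S=C_0(3M)^\theta .$$
Then $f\le S$ and $g\ge-S$. As $M\to\infty$ we have $H\to0$ and
\begin{equation}\label{scales}
SH=o(K\ell^{-n}),\qquad S+M/h=o(K^{p+q}\ell^{-np}).
\end{equation}
A tilde denotes the action of $P_h$; for example, $\tilde u(t)=P_hu(t)$.

\emph{Step 1.} We claim that, whenever $t+H\le t_1$,
\begin{equation}\label{seg}
\tilde v(x,t)>K\quad\Longrightarrow\quad\tilde u(x,t+H)\le2K .
\end{equation}
Let $B=\Omega\cap B(x,\sqrt H)$. By \eqref{heat},
\begin{equation}\label{tail}
(P_\sigma1_{\Omega\setminus B})(x)\le Ce^{-c\ell^2}\le M^{-2},\qquad 0<\sigma\le(1+d_u)h .
\end{equation}
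Hence $\tilde v(x,t)>K$ implies $\int_Bv(t)\ge cKh^{n/2}$. For $H-h\le\sigma\le H$, the lower bound in \eqref{heat} and \eqref{scales} give
$$v(t+\sigma)\ge P_{d_v\sigma}v(t)-SH\ge cK\ell^{-n}\quad\text{in }B .$$
By \eqref{dom} and \eqref{scales}, it follows that $f\le-M/h$ at those points of $B\times[t+H-h,t+H]$ where $u\ge K$. Therefore
$$u(t+H-h+\sigma)\le K+M\Big(1-\frac\sigma h\Big)+\Big(S+\frac Mh\Big)\int_0^\sigma P_{d_u\sigma'}1_{\Omega\setminus B}\,d\sigma',\qquad0\le\sigma\le h .$$
Indeed, this holds at $\sigma=0$, and the difference of the two sides is a subsolution wherever it is positive. Now take $\sigma=h$, apply $P_h$ and use \eqref{tail}. We obtain $\tilde u(x,t+H)\le K+(Sh+M)M^{-2}\le2K$.

\emph{Step 2.} Choose a convex $\Psi\in C^2(\R)$ with $\Psi=0$ on $(-\infty,K]$, $\Psi'=1$ on $[2K,\infty)$ and $\Psi''\le2$. Put $\xi=\tilde v-\Psi(\tilde v)\in[0,2K]$ and
$$F=\partial_t\xi-d_v\Delta\xi=(1-\Psi'(\tilde v))\tilde g+d_v\Psi''(\tilde v)|\nabla\tilde v|^2,\qquad
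E=S\Psi'(\tilde v)+d_v\Psi''(\tilde v)|\nabla\tilde v|^2 .$$
The function $E$ vanishes where $\tilde v\le K$. Since $F-E$ is a convex combination of $\tilde g$ and $-S$, we have
\begin{equation}\label{EF}
0\le E\le F+S,\qquad\tilde f\le-\tilde g\le E-F .
\end{equation}
Also $|\nabla\tilde v|\le CM/h$ by \eqref{heat} and elliptic regularity, so $|F|\le M^C$.

Extend $E$ by zero to $t<0$, and write $\cT\phi(t)=\int_0^tP_{d_u(t-\sigma)}\phi(\sigma)\,d\sigma$, with $\cT\phi(t)=0$ for $t<0$. Lemma \ref{log} and \eqref{EF} yield
$$|\cT F|\le CK\ell,\qquad 0\le e(t):=\int_{t-H}^tP_{d_u(t-\sigma)}E(\sigma)\,d\sigma\le CK\ell .$$
Since $\cT E(t)=\sum_{j\ge0}P_{d_ujH}\,e(t-jH)$, we have
$$\cT E(t)-\cT E(t-H)=e(t)+\sum_{1\le j\le2/H}\big(P_{d_ujH}-P_{d_u(j-1)H}\big)e(t-jH).$$
By \eqref{heat}, the $j$-th operator in this sum has norm at most $C/j$. Thus
$$|\cT E(t)-\cT E(t-H)|\le CK\ell^2 .$$

\emph{Step 3.} The function
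$$z(t)=\tilde u(t)-P_{d_ut}\tilde u(0)+\cT F(t)-\cT E(t)+\cT E(t-H)$$
vanishes at $t=0$ and satisfies the Neumann condition. By \eqref{EF}, $\partial_tz-d_u\Delta z\le E(x,t-H)$. At a point where $E(x,t-H)\ne0$, \eqref{seg} gives $\tilde u(x,t)\le2K$, and hence $z\le C_2K\ell^2$ by Step 2. Testing with $(z-C_2K\ell^2)_+$, we get $z\le C_2K\ell^2$ everywhere. Therefore $\tilde u(t)\le P_{d_ut+h}u(0)+CK\ell^2$. For $t\ge h/d_u$ we conclude that
$$u(t)\le\tilde u(t-h/d_u)+Sh/d_u\le P_{d_ut}u(0)+CK\ell^2 .$$
For smaller $t$ the same bound follows from $f\le S$. Finally, $CK\ell^2\le M^{1-\delta}$ for large $M$.
\end{proof}

\begin{Lemma}\label{close}
If \eqref{dom} holds, or if $f\le0$, then \eqref{crit} holds.
\end{Lemma}
\begin{proof}
In both cases \eqref{keyest} is available, and we may assume $M=M(t)\ge M_0$. Let $t\ge2$. By \eqref{keyest} with $t_0=t-2$, \eqref{mass} and \eqref{heat}, we have $u\le CN+M^{1-\delta}$ on $[t-1,t]$. Since $g\le-f$, Lemma \ref{log} with $\xi=u$ gives
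$$v(t)\le P_{d_v}v(t-1)-\int_{t-1}^tP_{d_v(t-\sigma)}f(\sigma)\,d\sigma\le CN+C(N+M^{1-\delta})\log M .$$
This implies \eqref{crit}. For $t\le2$ we argue in the same way on $[0,t]$, with $\|u_0+v_0\|_\infty$ in place of $N$.
\end{proof}

\subsection{The case of low degree}
The next lemma is essentially contained in \cite{FMT,FMT2,STY}. We give a short version of their argument, since we allow non-Lipschitz terms and need the dependence on $N$.

\begin{Lemma}\label{low}
If $p+q\le m_n$ and $r+s\le m_n$, then \eqref{crit} holds.
\end{Lemma}
\begin{proof}
Let $v_1\ge0$ solve $\partial_tv_1-d_v\Delta v_1=-(f+g)$ with zero initial and Neumann data. Put $w=u+v+v_1$ and $z=d_uu+d_v(v+v_1)$. Then $\partial_tw=\Delta z$, $\int_\Omega w=N$, and $w=bz$ with $b$ between $1/d_u$ and $1/d_v$. We claim that, for some $\eta>0$ and all $\sigma$ in a bounded interval,
\begin{equation}\label{morrey}
\|P_\sigma w(t)\|_\infty\le CA\,\sigma^{\eta-1/(m_n-1)},
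\end{equation}
where $A=\|u_0+v_0\|_\infty$ for $t\le3$ and $A=N$ for $t>3$.

Let $t>3$. Take a smooth nondecreasing function $\chi$ of time with $\chi(t-3)=0$ and $\chi(t)=1$, and let $Y_k=\int_{t-3}^t\chi^kz\,dt'$. For $k\ge1$,
$$-\Delta Y_k=-w(t)+\int_{t-3}^t(\chi^k)'w\,dt'\le C_kY_{k-1},\qquad Y_k\le Y_{k-1}.$$
Thus $Y_n\le C(1-\Delta)^{-n}Y_0\le CN$. It follows that $Y(t')=\int_{t-3}^{t'}\chi^{n+1}z$ solves
$$b\,\partial_tY-\Delta Y=G:=\int_{t-3}^{t'}(\chi^{n+1})'w,\qquad|G|\le CA,$$
with zero initial and Neumann data. Moreover, $w(t)=\Delta Y(t)+G(t)$. For $t\le3$ the same statements hold with $Y(t')=\int_0^{t'}z$ and $G=w(0)$.

The Krylov--Safonov estimate (see \cite[Chapter VII]{Li} or \cite[Appendix A]{FMT}) gives $\|Y(t)\|_{C^{2\eta}}\le CA$. If $n=1$, then $Y_x$ solves the divergence-form equation $\partial_tY_x=\partial_x\big(b^{-1}(\partial_xY_x+G)\big)$ with zero initial and Dirichlet data. The De Giorgi--Nash estimate \cite[Chapter III]{LSU} then gives $\|Y(t)\|_{C^{1+2\eta}}\le CA$. Now \eqref{morrey} follows from $\|\Delta P_\sigma Y\|_\infty\le C\sigma^{\kappa/2-1}\|Y\|_{C^\kappa}$, which holds for $\kappa\in(0,2)\setminus\{1\}$ when $\partial_\nu Y=0$ \cite{Lu}.

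Let $M=M(t)$ and $\sigma=\epsilon M^{1-m_n}$. Fix $\epsilon\le1$ so that $\sigma|f|,\sigma|g|\le M/4$ on $[(t-2)_+,t]$. For $t\ge\sigma$ we obtain
$$u(t)\le P_{d_u\sigma}w(t-\sigma)+M/4\le CAM^{1-\eta(m_n-1)}+M/4 .$$
For $t<\sigma$ we have $u(t)\le\|u_0\|_\infty+M/4$. The same bounds hold for $v$, and \eqref{crit} follows.
\end{proof}

\subsection{Completion of the proof}
Lemma \ref{close} may also be applied with $u$ and $v$ exchanged. If $\beta\gamma=0$, or if $(q,p)=(s,r)$, then $f\le0$ or $g\le0$, and we are done. So let $\beta\gamma>0$. By Lemma \ref{low} we may assume that $\max\{p+q,r+s\}>m_n$.

If $p+q>r+s$, then \eqref{dom} holds with $\theta=\max\{r+s,1\}$. If $p+q<r+s$, it holds after exchanging $u$ and $v$.

There remains the case $p+q=r+s$, $s<q$. Put $\lambda=(\gamma/\beta)^{1/(q-s)}$. Then $(u-\lambda v)f\le0$, so $u^{k-1}f+(\lambda v)^{k-1}g\le0$ for $k\ge2$. Hence $y_k=\int_\Omega(u^k+\lambda^{k-1}v^k)$ satisfies
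$$y_k'\le-c_k\int_\Omega\big(|\nabla u^{k/2}|^2+|\nabla v^{k/2}|^2\big)\le-y_k+C_kN^k,$$
by the Gagliardo--Nirenberg inequality and \eqref{mass}. Taking $k=n(p+q)$, we see that $f$ and $g$ are bounded in $L^n(\Omega)$, eventually by a constant depending only on $N$. Duhamel's formula on time intervals of length at most one gives \eqref{bd} and \eqref{diss}. \qed

\section{Proof of Theorem \ref{thB}: the self-similar profile}

In this section and the next we assume the hypotheses of Theorem \ref{thB}. We write $a=s-q=p-r>0$, so that $f=u^qv^r(\gamma u^a-\beta v^a)$. We take $d_1:=d_u=1$ and $d_2:=d_v=D\ge1$. We look for a solution of
\begin{equation}\label{prof}
\Delta U-\tfrac12y\cdot\nabla U-\alpha U+f(U,V)=0,\qquad D\Delta V-\tfrac12y\cdot\nabla V-\alpha V-f(U,V)=0
\end{equation}
in $\R^n$ with the following property.
\begin{itemize}
\item[(P)] $U,V\in C^2(\R^n)$ are radial, nonnegative and tend to $0$ at infinity. For some $\rho>0$: on $\{|y|\le\rho\}$, $U>0$ and $V$ is nondecreasing in $|y|$; on $\{|y|\ge\rho\}$, $V>0$, $U\le CV$ and $U$ is nonincreasing in $|y|$.
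\end{itemize}
The profile will have a thin transition layer at $|y|=\rho$. Stationary radial layers in mass-conserving bistable systems are studied in \cite{HLY}; we do not use those results.

\subsection{Notation}
Here $y\ge0$ denotes the radial variable. Put $(U,V)=\eps^{-2\alpha}(X,Y/D)$ and $F(X,Y)=f(X,Y/D)$. Then \eqref{prof} becomes
\begin{equation}\label{XY}
L_1X=\eps^{-2}F(X,Y),\qquad L_2Y=-\eps^{-2}F(X,Y),
\end{equation}
where
$$L_i=-\partial_y^2+b_i\partial_y+\frac\alpha{d_i},\qquad b_i(y)=\frac y{2d_i}-\frac{n-1}y .$$
Let $Z=X+Y$ and $\vp=X/Z$. The function $F(\vp):=F(\vp,1-\vp)$ has one zero $\vp_*$ in $(0,1)$; it is negative before $\vp_*$ and positive after it. Let $\Phi(\vp)=\int_0^\vp F$. In terms of Euler's beta function $\mathrm B$,
\begin{equation}\label{bal}
\Phi(1)=D^{-r}\big[\gamma\,\mathrm B(s+1,r+1)-\beta D^{-a}\,\mathrm B(q+1,p+1)\big].
\end{equation}

We call $(n,D,\beta,\gamma,\rho)$ \emph{$\Lambda$-admissible} if
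$$n>2\alpha,\qquad\rho\ge1,\qquad1\le D\le\Lambda,\qquad\Lambda^{-1}\le\beta,\gamma\le\Lambda,\qquad|b_i(\rho)|\le\Lambda .$$
Unless stated otherwise, constants and the symbols $O$ and $o$ (as $\eps\to0$) depend only on $\Lambda$ and the exponents. In particular, \emph{they do not depend on $n$}. Put
$$J=[\rho-\tfrac12,\rho+\tfrac12],\qquad e_D=1-1/D,\qquad\varpi_i(y)=\exp\Big(-\int_\rho^yb_i\Big).$$
We have $e_D\rho/2=b_1(\rho)-b_2(\rho)\le2\Lambda$. Also $b_i'\ge1/(2\Lambda)$ everywhere, and $b_i'\le C$ on $J$. Therefore
\begin{equation}\label{weight}
c\le\varpi_i\le C\ \text{ on }J,\qquad e_D(1+y)\varpi_i(y)\le C\exp(-|y-\rho|)\ \text{ for }y>0 .
\end{equation}

The equation $L_i\phi=0$ has the positive solutions
$$\psi_i=\mathrm{const}\cdot\mathsf M\big(\alpha,\tfrac n2,\tfrac{y^2}{4d_i}\big),\qquad\chi_i=\mathrm{const}\cdot\mathsf U\big(\alpha,\tfrac n2,\tfrac{y^2}{4d_i}\big),$$
where $\mathsf M$ and $\mathsf U$ are Kummer's functions \cite[Chapter 13]{DL}. We normalize them by $\psi_i(\rho)=\chi_i(\rho)=1$. The function $\psi_i$ is regular at $0$ and increasing, with $\psi_i'/\psi_i\sim y/(2d_i)$ at infinity. The function $\chi_i$ is decreasing, with $\chi_i'/\chi_i\sim-2\alpha/y$.

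Both logarithmic derivatives solve $R'=\alpha/d_i+b_iR-R^2$. Since $b_i\le\Lambda$ on $(0,\rho]$ and $b_i\ge-\Lambda$ on $[\rho,\infty)$, it follows that
\begin{equation}\label{ric}
0\le\psi_i'/\psi_i\le C\ \text{ on }[0,\rho],\qquad0\le-\chi_i'/\chi_i\le C\ \text{ on }[\rho,\infty).
\end{equation}
Furthermore, $\psi_2(y)=\psi_1(y/\sqrt D)/\psi_1(\rho/\sqrt D)$ and $\chi_1(y)=\chi_2(y\sqrt D)/\chi_2(\rho\sqrt D)$. As $\rho(\sqrt D-1)\le C$, we obtain
\begin{equation}\label{comp}
\psi_2\le C\psi_1\ \text{ on }[0,\rho],\qquad\chi_1\le C\chi_2\ \text{ on }[\rho,\infty).
\end{equation}

\subsection{Solutions pinned at $y=\rho$}
Given a bounded measurable $k\ge0$, consider
\begin{equation}\label{aux}
\left\{\begin{array}{ll}
L_1X=\eps^{-2}kY^r=-L_2Y,&0<y<\rho,\\[2pt]
L_2Y=\eps^{-2}kX^q=-L_1X,&y>\rho,\\[2pt]
X'(0)=Y'(0)=0,\quad X(\rho)=\vp_*,\quad Y(\rho)=1-\vp_* .
\end{array}\right.
\end{equation}
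The derivatives are allowed to jump at $\rho$.

\begin{Lemma}\label{laux}
Problem \eqref{aux} has a unique bounded nonnegative solution. On $[0,\rho]$ we have $Y'\ge0$ and $X\ge\vp_*\psi_1$. On $[\rho,\infty)$ we have $X'\le0$, $X\le\vp_*\chi_1$ and $Y\ge(1-\vp_*)\chi_2$. Moreover, $Z\ge c$ and $|Z'|\le C$ on $J$, and $\sup Z\le C_n$, where $C_n$ may depend on $n$ but not on $k$ or $\eps$.
\end{Lemma}
\begin{proof}
The equations for $Y$ on $(0,\rho)$ and for $X$ on $(\rho,\infty)$ are scalar, with monotone absorption. They are solved between $0$ and the supersolutions $(1-\vp_*)\psi_2$ and $\vp_*\chi_1$, respectively. The other two equations are then linear, with bounded nonnegative sources. The maximum principle gives uniqueness and the lower bounds; on $(\rho,\infty)$ it applies to bounded functions because $\psi_i\to\infty$. Monotonicity follows from $(\varpi_2Y')'\ge0$ on $(0,\rho)$, and from $(\varpi_1X')'\ge0$ and the boundedness of $X$ on $(\rho,\infty)$.

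We have $L_1Z=e_D(yY'/2+\alpha Y)$ for $y<\rho$, and $L_2Z=-e_D(yX'/2+\alpha X)$ for $y>\rho$. Hence
\begin{equation}\label{Zid}
\begin{aligned}
\varpi_1\psi_1^2\,(Z/\psi_1)'&=-e_D\int_0^y\varpi_1\psi_1\,(tY'/2+\alpha Y)\,dt,&&y<\rho,\\
\varpi_2\chi_2^2\,(Z/\chi_2)'&=-e_D\int_y^\infty\varpi_2\chi_2\,(tX'/2+\alpha X)\,dt,&&y>\rho .
\end{aligned}
\end{equation}
There is no boundary term at infinity, because $Z$ is bounded. By \eqref{weight} and monotonicity, both right-hand sides are $O(1)$. This gives the bounds on $J$.

For fixed $n$ we have $\varpi_1(t)\le C_n\varpi_1(y)$ when $t\le y\le\rho$, so \eqref{Zid} bounds $Z$ on $[0,\rho]$. On $(\rho,\infty)$, the Dirichlet Green function of $L_2$ satisfies $\mathcal G(y,t)\le\mathcal G(t,t)\le\psi_2(t)/\psi_2'(t)\le C_n/t$. Thus
$$Z(y)\le1+\int_\rho^\infty\mathcal G(y,t)\,t\,|X'(t)|\,dt\le C_n .\qedhere$$
\end{proof}

For continuous bounded $X,Y\ge0$, define
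$$\hat k=\begin{cases}D^{-r}X^q(\gamma X^a-\beta D^{-a}Y^a),&y<\rho,\\ D^{-r}Y^r(\beta D^{-a}Y^a-\gamma X^a),&y>\rho,\end{cases}
\qquad k[X,Y]=\max\big\{\hat k,\ \kappa1_{\{\eps\le|y-\rho|\le1/2\}}\big\},$$
where $\kappa\in(0,1)$ is a constant. A \emph{pinned solution} is a solution of \eqref{aux} with $k=k[X,Y]$. The lower bound $\kappa$ forces a transition to occur. We now show that it does not change the equation.

\begin{Lemma}\label{pin}
One can fix $\kappa$ so that the following holds for small $\eps$. Every pinned solution solves \eqref{XY} for $y\ne\rho$, with $\vp\ge\vp_*$ on $[0,\rho]$ and $\vp\le\vp_*$ on $[\rho,\infty)$. Moreover,
\begin{equation}\label{decay}
Y(\rho-t)^r+X(\rho+t)^q\le\frac{C\eps^2}{\kappa(t-\eps)^2},\qquad\eps<t\le\tfrac12 .
\end{equation}
\end{Lemma}
\begin{proof}
We treat $y<\rho$. The case $y>\rho$ is identical, with $(X,q,\varpi_1,\chi_1,\chi_2)$ in place of $(Y,r,\varpi_2,\psi_2,\psi_1)$. In this proof the constants do not depend on $\kappa$.

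For $\rho-t\le y\le\rho-\eps$ we have $(\varpi_2Y')'\ge c\kappa\eps^{-2}Y(\rho-t)^r$. Integrating twice and using $Y\le1$ and $Y'\ge0$, we get \eqref{decay}.

Let $\eta>0$ be a small constant. By \eqref{decay}, $Y\le\eta$ at $y_*=\rho-L\eps$, where $L=1+C_\eta\kappa^{-1/2}$. On $[0,y_*]$, the inequality $L_2Y\le0$ together with \eqref{ric} and \eqref{comp} gives
$$Y\le\eta\psi_2/\psi_2(y_*)\le C\eta\psi_1\le C\eta X .$$
Fix $\eta\le(1-\vp_*)/2$ so small that this implies $\vp\ge(1+\vp_*)/2$ on $[0,y_*]$.

On $[y_*,\rho]$, the monotonicity of $\varpi_2Y'$ gives $Y(\rho)-Y(y)\ge c(\rho-y)/(L\eps)$, while $|Z(y)-1|\le C(\rho-y)$. Hence $\vp-\vp_*\ge c(\rho-y)/(L\eps)$ there, if $\eps$ is small.

It follows that $\hat k\ge0$ on $[0,\rho)$, and that $\hat k\ge c(\vp-\vp_*)\ge c\sqrt\kappa$ on $[\rho-\frac12,\rho-\eps]$. If $\kappa$ is so small that $c\sqrt\kappa\ge\kappa$, then $k=\hat k$, and \eqref{aux} is \eqref{XY}.
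\end{proof}

\subsection{The matching conditions}
For a solution of \eqref{aux}, define
$$\fm_1=Z'(\rho-)-Z'(\rho+),\qquad\fm_2=\tfrac12\eps^2\big(\vp'(\rho-)^2-\vp'(\rho+)^2\big).$$
A pinned solution has $\vp'(\rho\pm)\le0$. So if $\fm_1=\fm_2=0$, it is $C^1$ across $\rho$ and gives a solution of \eqref{prof}. This solution satisfies (P). Only the decay of $Y$ needs comment, and it follows from $L_2Y\le C\eps^{-2}X^q\to0$ and the maximum principle.

To compute $\fm_1$ and $\fm_2$, we set
$$x_1=b_1(\rho),\quad x_2=-b_2(\rho),\quad G_1=\psi_1'(\rho)-x_1,\quad G_2=-\chi_2'(\rho)-x_2,\quad\lambda=\frac{m+3}2 .$$
Let $\omega=\sqrt{-2\Phi}$ on $[0,\vp_*)$ and $\omega=\sqrt{2(\Phi(1)-\Phi)}$ on $(\vp_*,1]$, and let
$$c_1=\int_0^1\omega\,\big(\lambda\vp-(1-\vp)\big)\,d\vp,\qquad c_2=\int_0^1\omega\,\big(\lambda(1-\vp)-\vp\big)\,d\vp .$$

\begin{Lemma}\label{jump}
Every pinned solution satisfies
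$$\fm_1=G_1+G_2+o(1),\qquad\fm_2=\Phi(1)-\eps\,(I+o(1)),$$
where
$$I=c_1x_1-c_2x_2+\lambda G_1\int_{\vp_*}^1\omega-\lambda G_2\int_0^{\vp_*}\omega .$$
\end{Lemma}
\begin{proof}
By \eqref{decay} and monotonicity, $Y=o(1)$ for $y\le\rho-\sqrt\eps$ and $X=o(1)$ for $y\ge\rho+\sqrt\eps$. On $J_\eps=\{|y-\rho|\le\sqrt\eps\}$ we have $Z=1+o(1)$. Since $e_D\rho/2=x_1+x_2$, \eqref{Zid} and \eqref{weight} give on $J_\eps$
$$Z'=\psi_1'(\rho)-(x_1+x_2)Y+o(1)\quad(y<\rho),\qquad Z'=\chi_2'(\rho)+(x_1+x_2)X+o(1)\quad(y>\rho).$$
Equivalently,
\begin{equation}\label{Zp}
Z'=x_1\vp-x_2(1-\vp)+o(1)+\begin{cases}G_1,&y<\rho,\\-G_2,&y>\rho.\end{cases}
\end{equation}
This proves the formula for $\fm_1$.

Next, compute $(Z^2\vp')'=X''Y-XY''$ from \eqref{XY}. With $\bar b=b_1(1-\vp)+b_2\vp$, the result is
$$\vp''+\Big(2\frac{Z'}Z-\bar b\Big)\vp'-e_D\Big(\alpha+\frac{yZ'}{2Z}\Big)\vp(1-\vp)+\eps^{-2}Z^{m-1}F(\vp)=0 .$$
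Put $S=\eps Z^{(1-m)/2}\vp'$ and $H=\frac12S^2+\Phi(\vp)$. Then $\fm_2=H(\rho-)-H(\rho+)$, and on $J\setminus\{\rho\}$
\begin{equation}\label{Hp}
H'=-\Gamma S^2+O(\eps^2|\vp'|),\qquad\Gamma=\lambda Z'/Z-\bar b=O(1).
\end{equation}

By \eqref{decay} and the mean value theorem, there is $y_-\in[\rho-\frac12,\rho-\frac14]$ at which $Y^r=O(\eps^2)$ and $Y'=O(1)$. Thus $H(y_-)=\Phi(1)+O(\eps^2)$. Likewise $H(y_+)=O(\eps^2)$ at some $y_+\in[\rho+\frac14,\rho+\frac12]$.

Lemma \ref{laux} gives $\int_J|\vp'|\le C$. Applying Gronwall's inequality to \eqref{Hp}, starting from $y_\pm$, we get $|S|\le C$ on $J$. Therefore $\int_JS^2\le C\eps\int_J|\vp'|\le C\eps$. By \eqref{Hp} again, $S^2=\omega(\vp)^2+O(\eps)$ on $J$, and
$$\fm_2=\Phi(1)-\eps\int_{y_-}^{y_+}\Gamma Z^{(1-m)/2}\,|S|\,|\vp'|\,dy+O(\eps^2).$$
Outside $J_\eps$ we have $|S|=o(1)$, so that part of the integral is $o(1)$. On the left half of $J_\eps$ we have $\vp=1-Y+o(1)$ and $|\vp'|=(1+o(1))Y'+O(1)$. On the right half we have $\vp=X+o(1)$ and $|\vp'|=-(1+o(1))X'+O(1)$. We take the monotone functions $1-Y$ and $X$ as variables of integration and use \eqref{Zp}. The integral then equals $I+o(1)$.
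\end{proof}

The following lemma combines the fixed point argument with the Poincar\'e--Miranda principle.

\begin{Lemma}\label{mir}
Fix $n$ and a small $\eps$. Consider $\Lambda$-admissible parameters depending continuously on $\pi\in[-1,1]^2$. Suppose that, for $i=1,2$, all pinned solutions have $\fm_i>0$ on one of the sides $\{\pi_i=\pm1\}$ and $\fm_i<0$ on the other. Then for some $\pi$, problem \eqref{prof} has a solution satisfying {\rm(P)}.
\end{Lemma}
\begin{proof}
After reflections we may assume that $\fm_i$ has the sign of $\pi_i$ on those sides. Let $\mathcal K$ be the set of continuous pairs $(X,Y)$ on $[0,\infty)$ with values in $[0,C_n]^2$, with the topology of locally uniform convergence. Given $(X,Y,\pi)\in\mathcal K\times[-1,1]^2$, let $(X^\sharp,Y^\sharp)\in\mathcal K$ solve \eqref{aux} with $k=k[X,Y]$. Let $\pi^\sharp$ be the nearest point of the square to $\pi-(\fm_1,\fm_2)(X^\sharp,Y^\sharp)$.

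The functions $k[X,Y]$ are uniformly bounded. Hence $X^\sharp,Y^\sharp$ are locally bounded in $W^{2,\infty}$ on each side of $\rho$, up to the endpoints. Together with uniqueness, this shows that $(X,Y,\pi)\mapsto(X^\sharp,Y^\sharp,\pi^\sharp)$ is continuous with relatively compact image. By the Schauder--Tychonoff theorem it has a fixed point. There $(X,Y)$ is pinned, and the sign conditions exclude $\pi_i=\pm1$. Hence $\fm_1=\fm_2=0$.
\end{proof}

\subsection{Choice of the parameters}
Let $\bar n=n/2$, $z_1=\rho^2/4$ and $z_2=z_1/D$. With the functions $A$ and $B$ of the appendix, a direct computation gives
\begin{equation}\label{GG}
\begin{aligned}
x_1&=\frac{z_1-\bar n+\frac12}{\sqrt{z_1}},&\qquad G_1&=\frac{\bar n-\frac12-A(z_1)}{\sqrt{z_1}},\\
x_2&=\frac{\bar n-\frac12-z_2}{\sqrt{z_1}},&G_2&=\frac{B(z_2)-\bar n+\frac12}{\sqrt{z_1}} .
\end{aligned}
\end{equation}
Thus $G_1+G_2$ has the sign of $B(z_1/D)-A(z_1)$.

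\begin{Proposition}\label{exist}
In each of the cases {\rm(i)} and {\rm(ii)} of Theorem \ref{thB}, the coefficients can be chosen as stated there so that \eqref{prof} has a solution satisfying {\rm(P)}. In case {\rm(ii)}, it may be necessary to exchange $u$ and $v$ first.
\end{Proposition}
\begin{proof}
\emph{Case} (i). The condition $m>m_n$ means $\alpha<\min\{1,\bar n\}$. By Lemma \ref{kum}(a), this gives $A(\infty)>B(0+)$. Fix $z'\ge1$ with $A(z')>B(0+)$. For every large $D$ we have $G_1+G_2<0$ at $z_1=z'$, and $G_1+G_2>0$ at some large $z_1=z''$. By \eqref{bal}, we can choose $0<\beta'<\beta''$ at which $\Phi(1)$ has opposite signs. For small $\eps$, Lemmas \ref{jump} and \ref{mir} apply to the rectangle $(z_1,\beta)\in[z',z'']\times[\beta',\beta'']$.

\emph{Case} (ii). By \eqref{bal}, $\Phi(1)$ has the sign of $D-D_0$, where
$$D_0^a=\frac{\beta\,\mathrm B(q+1,p+1)}{\gamma\,\mathrm B(s+1,r+1)} .$$
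Exchanging $u$ and $v$ replaces $D_0$ by $1/D_0$, so we may assume $D_0\ge1$. Let $G$ be the function in Lemma \ref{kum}(c), and fix $\xi_*>0$ such that $G<0$ on $[\xi_*,\infty)$.

Suppose first that $D_0>1$. Fix $1<D'<D_0<D''$, and let $z'=\bar n+\xi_*\sqrt{\bar n}$. For large $n$, Lemma \ref{kum}(c) gives $A(z')>\bar n-\alpha>B(\bar n-\xi_*\sqrt{\bar n})$, and also $z'/D'\le\bar n-\xi_*\sqrt{\bar n}$. By Lemma \ref{kum}(b), $G_1+G_2<0$ at $z_1=z'$ for all $D\in[D',D'']$. For such an $n$, choose $z''$ so large that $G_1+G_2>0$ at $z_1=z''$ for all these $D$. For small $\eps$, Lemmas \ref{jump} and \ref{mir} apply to $(z_1,D)\in[z',z'']\times[D',D'']$.

Suppose now that $D_0=1$, which is the case for \eqref{ex}. Here we need the term $I$ and the uniformity in $n$.

We first show that $c_1,c_2>0$ when $D=1$. In this case $\omega^2=2\int_\vp^1F$ on $[0,1]$. The function $\omega^2(1-\vp)^{-r-1}$ is nondecreasing: on $[0,\vp_*]$ because $F\le0$, and on $[\vp_*,1]$ because $F(\vp)(1-\vp)^{-r}$ increases there. Hence the mean of $\vp$ with respect to $\omega\,d\vp$ is at least its mean with respect to $(1-\vp)^{(r+1)/2}d\vp$. The latter equals $2/(r+5)$, which exceeds $1/(\lambda+1)$. So $c_1>0$, and by symmetry $c_2>0$.

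Fix $L>0$ with $L>-\inf_\R G$, and let $L'$ be large. For $(\sigma,\tau)\in[-L,\xi_*]\times[-L',L']$, put
$$\xi_1=\max\{\sigma,-|\tau|/2\}+\max\{\tau,0\},\qquad\xi_2=\xi_1-\tau,$$
$$z_1=\bar n+\xi_1\sqrt{\bar n},\qquad z_2=\bar n-\xi_2\sqrt{\bar n}.$$
Since $\xi_1+\xi_2\ge0$, we have $D=z_1/z_2\ge1$. As $n\to\infty$, \eqref{GG} and Lemma \ref{kum}(c) give, uniformly on the rectangle,
$$D\to1,\qquad\Phi(1)\to0,\qquad x_i\to\xi_i,\qquad G_i\to G(\xi_i).$$
In particular, the parameters are $\Lambda$-admissible with $\Lambda$ independent of $n$. We now examine the four sides.
\begin{itemize}
\item On $\sigma=-L$, either $\min\xi_i=-L$ or $\xi_1+\xi_2=0$. Since $G(\xi)>-\xi$, in both cases $G(\xi_1)+G(\xi_2)>0$.
\item On $\sigma=\xi_*$, both $\xi_i\ge\xi_*$, so $G(\xi_1)+G(\xi_2)<0$.
\item As $n\to\infty$, $I$ tends to $c_1\xi_1-c_2\xi_2$ plus a term bounded independently of $L'$, because $G$ is bounded on $[-L,\infty)$. We fix $L'$ so that this limit is at least $1$ on $\tau=L'$ and at most $-1$ on $\tau=-L'$.
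\end{itemize}
Now fix $\eps$ so small that the $o(1)$ terms in Lemma \ref{jump} are smaller than half of these margins. For every sufficiently large $n$, the sign conditions of Lemma \ref{mir} are then satisfied.
\end{proof}

\section{Proof of Theorem \ref{thB}: blow-up in a bounded domain}

Let $W=(U,V)$ solve \eqref{prof} and satisfy (P). We prove (B) with $x_0=0$. We follow the known strategy of controlling finitely many unstable modes by a topological argument \cite{BK,MZ,CRS}. Some care is needed because $f$ is not Lipschitz when $q<1$ or $r<1$, and $U$ or $V$ may then vanish on an open set.

\subsection{The equation for the perturbation}
On bounded subsets of the open quadrant,
\begin{equation}\label{oneside}
\begin{aligned}
\partial_uf&=u^{q-1}v^r(\gamma su^a-\beta qv^a)\le C,\\
\partial_vf&=u^qv^{r-1}(\gamma ru^a-\beta pv^a)\ge-C .
\end{aligned}
\end{equation}
By \eqref{oneside} and Kato's inequality, the $L^1$-distance $E(t)$ between two bounded solutions satisfies $E'\le CE$. Thus solutions are unique, and uniformly bounded solutions depend continuously on their data in $L^2$.

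Put $\tau=-\log(T-t)$, $\tau_0=-\log T$, $y=x/\sqrt{T-t}$, and $w=(w_1,w_2)=(T-t)^\alpha(u,v)$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $0$, and let $\delta=\zeta(e^{-\tau/2}y)(w-W)$, extended by zero to $\R^n$. Then
\begin{equation}\label{pert}
\partial_\tau\delta_i=d_i\Delta\delta_i-\tfrac12y\cdot\nabla\delta_i-\alpha\delta_i+(-1)^i(k_1\delta_1-k_2\delta_2)+h_i .
\end{equation}
Here $h_i=d_i\big[(w_i-W_i)\Delta\zeta-2\operatorname{div}((w_i-W_i)\nabla\zeta)\big]$, with derivatives taken in $y$, and
$$k_1=-\frac{f(w_1,w_2)-f(U,w_2)}{w_1-U},\qquad k_2=\frac{f(U,w_2)-f(U,V)}{w_2-V}.$$
Where a denominator vanishes we use the derivative, which may be $+\infty$, with the convention $\infty\cdot0=0$.

Let $\mathcal O_1=\{U>0\}$, $\mathcal O_2=\{V>0\}$ and $\cD=C_c^\infty(\mathcal O_1)\times C_c^\infty(\mathcal O_2)$. Choose smooth $\phi_1,\phi_2$ with $\phi_1^2+\phi_2^2=1$, such that $\phi_2$ has compact support in $\mathcal O_1$ and $\operatorname{supp}\phi_1\subset\mathcal O_2$. By (P), $U\le CV$ on $\operatorname{supp}\phi_1$. As long as $w\le M_*:=\|W\|_\infty+2$, we have
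\begin{equation}\label{kk}
k_1,k_2\ge-C,\qquad|k_1|\le C\ \text{ on }\operatorname{supp}\phi_2,\qquad|k_2|\le C\ \text{ on }\operatorname{supp}\phi_1 .
\end{equation}
For the last bound we used $|k_2|\le C(1+U^sV^{r-1}+U^qV^{p-1})$.

If $w\to W$ locally uniformly, then $k_i\to k_i^*$ locally uniformly in $\mathcal O_i$, where $k_1^*=-\partial_uf(W)$ and $k_2^*=\partial_vf(W)$. We also have $k_i\to+\infty$ uniformly on compact subsets of $\R^n\setminus\mathcal O_i$. Indeed, by the strong maximum principle, $U$ can vanish only if $q<1$, and $V$ only if $r<1$.

Let $\varpi=e^{-\sigma|y|^2}$, and let $\cH=L^2(\varpi\,dy;\R^2)$ with the equivalent scalar product
$$\langle\delta,\psi\rangle=\int\delta\cdot\mathbf M\psi\,\varpi=\int\big[K\phi_1^2\delta_1\psi_1+K\phi_2^2\delta_2\psi_2+(\delta_1+\delta_2)(\psi_1+\psi_2)\big]\varpi $$
and norm $\|\cdot\|$. The constants $K$ and $\sigma$ are fixed below. Let $\cV=\{\delta\in\cH:\ |\nabla\delta|,\,|y||\delta|\in L^2(\varpi\,dy)\}$, which is compactly embedded in $\cH$. Then \eqref{pert} reads
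$$\langle\partial_\tau\delta,\psi\rangle+\mathfrak a_k(\delta,\psi)=\langle h,\psi\rangle,$$
where
\begin{align*}
\mathfrak a_k(\delta,\psi)&=\mathfrak a_0(\delta,\psi)+K\int(k_1\delta_1-k_2\delta_2)(\phi_1^2\psi_1-\phi_2^2\psi_2)\,\varpi,\\
\mathfrak a_0(\delta,\psi)&=\sum_i\int\Big[d_i\nabla\delta_i\cdot\nabla\big((\mathbf M\psi)_i\varpi\big)+\big(\tfrac12y\cdot\nabla\delta_i+\alpha\delta_i\big)(\mathbf M\psi)_i\varpi\Big].
\end{align*}

The form $\mathfrak a_0$ is bounded on $\cV$. In $\mathfrak a_0(\delta,\delta)$, the terms quadratic in $\nabla\delta$ are
$$K\big(d_1\phi_1^2|\nabla\delta_1|^2+d_2\phi_2^2|\nabla\delta_2|^2\big)+\nabla(d_1\delta_1+d_2\delta_2)\cdot\nabla(\delta_1+\delta_2),$$
and they dominate $c|\nabla\delta|^2$ once $K$ is large. After an integration by parts, the drift contributes at least $(c\sigma|y|^2-C)|\delta|^2$. The remaining terms are at most $C(1+\sigma|y|)|\delta||\nabla\delta|+C|\delta|^2$ in size. So for small $\sigma$, using \eqref{kk},
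\begin{equation}\label{gard}
\mathfrak a_k(\delta,\delta)\ge c\|\delta\|_\cV^2+c\int\big(|k_1|\delta_1^2+|k_2|\delta_2^2\big)\varpi-C\|\delta\|^2 .
\end{equation}
Since $h$ is supported where $|y|\ge ce^{\tau/2}$, we have $\|h\|_{\cV'}\le Ce^{-\tau}$. Hence, as long as $w\le M_*$,
\begin{equation}\label{energy}
\frac d{d\tau}\|\delta\|^2+c\|\delta\|_\cV^2+c\int\big(|k_1|\delta_1^2+|k_2|\delta_2^2\big)\varpi\le C\|\delta\|^2+Ce^{-2\tau}.
\end{equation}

\subsection{Linearization}
Let $\cH_*=\{\delta\in\cH:\delta_i=0\text{ a.e.\ outside }\mathcal O_i\}$, and let $\Pi$ be the orthogonal projection onto $\cH_*$. Let $\cV_*$ consist of those $\delta\in\cV\cap\cH_*$ with $\sum_i\int_{\mathcal O_i}|k_i^*|\delta_i^2\varpi<\infty$, with the natural norm.

The space $\cD$ is dense in $\cV_*$. To see this, suppose that $V$ vanishes exactly on $\{|y|\le y_0\}$, so that $r<1$. The radial equation and the monotonicity of $V$ give $V'\le C(|y|-y_0)V^r$ near $|y|=y_0$. Hence $V^{1-r}\le C(|y|-y_0)^2$, and
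$$k_2^*\ge cV^{r-1}\ge c\operatorname{dist}(y,\partial\mathcal O_2)^{-2}\quad\text{near }\partial\mathcal O_2 .$$
The same argument applies to $U$ and $k_1^*$. Therefore cutting off near $\partial\mathcal O_i$ and near infinity converges in $\cV_*$, and mollification finishes the proof of density.

The $k_i^*$ satisfy \eqref{kk}, so $\mathfrak a_{k^*}$ is bounded on $\cV_*$ and satisfies \eqref{gard}. By Lions' theory of variational evolution equations \cite{LM}, it generates an analytic semigroup $e^{-\tau\mathcal L}$ on $\cH_*$. This semigroup gives the unique weak solution in $L^2(0,1;\cV_*)$ of the associated Cauchy problem. As $\cV_*$ is compactly embedded in $\cH_*$, the operator
$$\cA=e^{-\mathcal L}\Pi$$
is compact on $\cH$.

We consider initial data $w(\tau_0)=W+\theta$, where $\theta$ is a small element of a fixed finite-dimensional subspace of $\cD$. These data are nonnegative, and $\delta(\tau_0)=\theta$ if $T$ is small.

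\begin{Lemma}\label{trap}
There is $\eta_0>0$ such that, for small $T$ and $\theta$, the solution exists and satisfies $w\le M_*$ as long as $\|\delta(\tau)\|\le\eta_0$.
\end{Lemma}
\begin{proof}
Fix $b\in(0,1)$ with $|f|\le\alpha b/2$ on $[0,b]^2$, and fix $R$ with $U,V\le b/2$ for $|y|\ge R$. While $w\le M_*$, interior parabolic estimates bound $w(\tau)$ in $C^{1/2}(B_R)$. By interpolation, $|w-W|\le b/4$ in $\bar B_R$ if $\eta_0$ is small.

In the region $|x|\ge R\sqrt{T-t}$, both $u$ and $v$ lie below $b(T-t)^{-\alpha}$ initially and on the inner boundary. Up to the first time at which one of them reaches this value,
$$|f(u,v)|\le\tfrac12\alpha b(T-t)^{-\alpha-1}<\partial_t\big[b(T-t)^{-\alpha}\big].$$
The maximum principle and Hopf's lemma exclude such a time. Thus $w\le M_*-1$, and the lemma follows by continuation.
\end{proof}

\begin{Lemma}\label{lin}
For every $\eta>0$ there is $\bar\varsigma>0$ with the following property. Suppose that $T\le\bar\varsigma$, that $\|\delta\|\le\eta_0$ on $[\tau_0,\bar\tau]$, and that $\varsigma:=\|\delta(\bar\tau)\|+e^{-\bar\tau/2}\le\bar\varsigma$. Then the solution exists up to $\bar\tau+1$, we have $\|\delta\|\le C\varsigma\le\eta_0$ on $[\bar\tau,\bar\tau+1]$, and
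$$\|\delta(\bar\tau+1)-\cA\delta(\bar\tau)\|\le\eta\varsigma .$$
\end{Lemma}
\begin{proof}
The first two assertions follow from \eqref{energy} and Lemma \ref{trap}. Suppose that the last one fails along a sequence with $T_j\to0$ and $\varsigma_j\to0$. Put $\delta^j(\tau)=\delta(\bar\tau_j+\tau)/\varsigma_j$ for $0\le\tau\le1$.

By \eqref{energy}, the $\delta^j$ are bounded in $L^\infty(\cH)\cap L^2(\cV)$, and $\iint|k_i|(\delta_i^j)^2\varpi\le C$. The errors $h/\varsigma_j$ tend to zero in $\cV'$. By interior estimates and interpolation, $w\to W$ locally uniformly. Passing to a subsequence, we may assume that $\delta^j(0)\rightharpoonup\delta^0$ in $\cH$ and $\delta^j\rightharpoonup\delta^\infty$ in $L^2(\cV)$. The convergence of the $k_i$ implies $\delta^\infty\in L^2(\cV_*)$.

For $\psi\in\cD$, the function $\phi_1^2\psi_1-\phi_2^2\psi_2$ has compact support in $\mathcal O_1\cap\mathcal O_2$. Hence $\langle\delta^j(\tau),\psi\rangle$ is equicontinuous in $\tau$, and we can pass to the limit in the weak formulation. Since $\cD$ is dense in $\cV_*$, we find that $\delta^\infty(\tau)=e^{-\tau\mathcal L}\Pi\delta^0$, and that $\Pi\delta^j(\tau_j)\rightharpoonup\delta^\infty(\tau)$ whenever $\tau_j\to\tau$.

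Fix $\tau'<1$. Choose $\tau_j\in[\tau',1]$ at which $\|\delta^j\|_\cV^2+\sum_i\int|k_i|(\delta_i^j)^2\varpi\le C/(1-\tau')$. Along a subsequence, $\tau_j\to\tau''$ and $\delta^j(\tau_j)$ converges strongly in $\cH$. The limit lies in $\cH_*$, so it equals $\delta^\infty(\tau'')$. By \eqref{energy},
$$\limsup_j\|\delta^j(1)\|\le e^{C(1-\tau')}\sup_{[\tau',1]}\|\delta^\infty\| .$$
Letting $\tau'\to1$, we obtain $\limsup_j\|\delta^j(1)\|\le\|\delta^\infty(1)\|$. Since also $\langle\delta^j(1),\delta^\infty(1)\rangle\to\|\delta^\infty(1)\|^2$, it follows that $\delta^j(1)\to\delta^\infty(1)=\cA\delta^0$ strongly. But $\cA\delta^j(0)\to\cA\delta^0$ by compactness, which is a contradiction.
\end{proof}

\subsection{Completion of the proof}
Choose $\vartheta\in(e^{-1/2},1)$ such that $\cA$ has no eigenvalue of modulus $\vartheta$. There is an invariant splitting $\cH=E^+\oplus E^-$, with projections $\Pi^\pm$, where $E^+\subset\cH_*$ is finite-dimensional. There are also $\eta>0$ and an equivalent norm, with $|\delta|=\max\{|\Pi^+\delta|,|\Pi^-\delta|\}$, such that
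$$|\cA\delta|\ge(\vartheta+2\eta)|\delta|\ \text{ on }E^+,\qquad|\cA\delta|\le(\vartheta-2\eta)|\delta|\ \text{ on }E^- .$$
Since $\cD$ is dense in $\cH_*$, we can find a linear map $\Theta:E^+\to\cD$ with $\Pi^+\Theta\xi=\xi$ and $|\Theta\xi|=|\xi|$.

Let $\tau_j=\tau_0+j$ and $\varsigma_j=T^{1/2}\vartheta^j\ge e^{-\tau_j/2}$. For $\xi\in E^+$ with $|\xi|\le\varsigma_0$, take $\theta=\Theta\xi$, and write $\delta^{(j)}(\xi)=\delta(\tau_j)$. If $T$ is small, Lemma \ref{lin} shows the following: if $|\delta^{(i)}|\le\varsigma_i$ for all $i\le j$, then $\delta^{(j+1)}$ is defined and
\begin{equation}\label{step}
|\delta^{(j+1)}-\cA\delta^{(j)}|\le\eta\varsigma_j .
\end{equation}
Consequently $|\Pi^-\delta^{(j+1)}|<\varsigma_{j+1}$. If in addition $|\Pi^+\delta^{(j)}|=\varsigma_j$, then $|\Pi^+\delta^{(j+1)}|>\varsigma_{j+1}$.

Let $Q_j=\{\xi:|\Pi^+\delta^{(i)}(\xi)|<\varsigma_i\text{ for all }i\le j\}$. By induction, $Q_j$ is open, $\delta^{(j+1)}$ is defined and continuous on $\bar Q_j$, and $|\Pi^+\delta^{(j)}|=\varsigma_j$ on $\partial Q_j$. By \eqref{step}, the linear homotopy between $\Pi^+\delta^{(j+1)}$ and $\cA\Pi^+\delta^{(j)}$ does not vanish on $\partial Q_j$. By excision, the Brouwer degrees satisfy
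$$\deg(\Pi^+\delta^{(j+1)},Q_{j+1},0)=\deg(\Pi^+\delta^{(j+1)},Q_j,0)=\pm\deg(\Pi^+\delta^{(j)},Q_j,0).$$
The degree equals $1$ for $j=0$. So the nested compact sets $\bar Q_j$ are nonempty, and they have a common point $\xi$. (If $E^+=\{0\}$, take $\xi=0$.)

The corresponding solution exists on $[0,T)$, satisfies $w\le M_*$, and has $\|\delta(\tau)\|\to0$ as $\tau\to\infty$. By interior estimates, $w\to W$ locally uniformly. Since $U(0)>0$, this proves (B). In view of Proposition \ref{exist}, Theorem \ref{thB} follows. Corollary \ref{cor} is a combination of Theorems \ref{thA} and \ref{thB}(i). \qed

\section{Discussion}

\subsection{Other related models}
Lemmas \ref{key} and \ref{close} use only \eqref{dom} and polynomial growth. Hence, when $p+q>\max\{r+s,1\}$, Theorem \ref{thA} remains true in a heterogeneous environment: $\beta,\gamma,\mu$ may be bounded nonnegative functions of $(x,t)$ with $\inf\beta>0$. The term $u^sv^r$ may also be replaced by any nonnegative function of polynomial growth of order less than $p+q$.

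\subsection{Conclusion}
Blow-up in \eqref{sys} requires that the two monomials have the same degree, that this degree exceed $m_n$, and that the reaction be bistable. Conversely, when $q,r>0$, these conditions produce blow-up for suitable coefficients. The threshold $m_n$ enters the construction through the inequality $A(\infty)>B(0+)$.

Some questions remain. We have not treated exponents in $\mathcal E_n$ with $qr=0$, for which \eqref{sys} does not preserve nonnegativity. Within $\mathcal E_n$, we do not characterize the coefficients that lead to blow-up, and all our examples have $\mu=0$. In particular, for \eqref{ex} with equal rate constants we obtain blow-up only for large $n$, and we do not know whether it occurs for $n\le3$.

\appendix
\section{Appendix: Kummer functions}
Let $0<\alpha<1$ and $\bar n>\alpha$. For $\mathsf M=\mathsf M(\alpha,\bar n,z)$ and $\mathsf U=\mathsf U(\alpha,\bar n,z)$, define
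$$A(z)=z(1-\mathsf M'/\mathsf M),\qquad B(z)=z(1-\mathsf U'/\mathsf U).$$
Up to constant factors, $e^{-z}\mathsf M$ and $e^{-z}\mathsf U$ are the integrals of $e^{-zt}t^{\bar n-\alpha-1}|1-t|^{\alpha-1}$ over $(0,1)$ and $(1,\infty)$, respectively \cite[\S13.4]{DL}. Therefore $A(z)$ and $B(z)$ are the mean values of $t$ with respect to the weight
\begin{equation}\label{gam}
|z-t|^{\alpha-1}\,t^{\bar n-\alpha-1}e^{-t}
\end{equation}
on $(0,z)$ and on $(z,\infty)$, respectively.

\begin{Lemma}\label{kum}
\begin{itemize}
\item[\rm(a)] $A(\infty)=\bar n-\alpha$, $B(0+)=\max\{\bar n-1,0\}$, and $B(z)>z$.
\item[\rm(b)] If $B(z_0)<\bar n-\alpha$, then $B<\bar n-\alpha$ on $(0,z_0]$.
\item[\rm(c)] As $\bar n\to\infty$, locally uniformly in $\xi\in\R$,
$$\frac{\bar n-A(\bar n+\xi\sqrt{\bar n})}{\sqrt{\bar n}},\quad\frac{B(\bar n-\xi\sqrt{\bar n})-\bar n}{\sqrt{\bar n}}\ \longrightarrow\ G(\xi):=-\frac{\int_{-\infty}^\xi t(\xi-t)^{\alpha-1}e^{-t^2/2}dt}{\int_{-\infty}^\xi(\xi-t)^{\alpha-1}e^{-t^2/2}dt}.$$
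The function $G$ is continuous, $G(\xi)>-\xi$, and $\xi G(\xi)\to\alpha-1<0$ as $\xi\to+\infty$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) After normalization, the weight \eqref{gam} tends to $t^{\bar n-\alpha-1}e^{-t}$ as $z\to\infty$. As $z\to0$ it tends to $t^{\bar n-2}e^{-t}$. The latter has mean $\bar n-1$ if $\bar n>1$; if $\bar n\le1$, it has infinite mass and finite first moment. The inequality $B(z)>z$ is clear.

(b) Kummer's equation gives $zB'=B(B+1-\bar n)+z(\bar n-\alpha-B)$. Where $B=\bar n-\alpha$, the right-hand side equals $(\bar n-\alpha)(1-\alpha)>0$. So this level can only be crossed upwards.

(c) Substitute $t=\bar n+t'\sqrt{\bar n}$ in \eqref{gam}. After normalization, the factor $t^{\bar n-\alpha-1}e^{-t}$ converges locally uniformly to $e^{-t'^2/2}$. It is log-concave, and hence bounded by $Ce^{-|t'|}$ for large $\bar n$. The two limits follow by dominated convergence. The bound $G(\xi)>-\xi$ holds because $t<\xi$ in the integrals. The behavior at $+\infty$ follows from $(1-t/\xi)^{\alpha-1}=1+(1-\alpha)t/\xi+O(t^2/\xi^2)$ for $|t|\le\xi/2$, the remaining range being exponentially small.
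\end{proof}

\end{document}
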